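\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[square,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\APX}{\mathsf{APX}}
\newcommand{\BPP}{\mathsf{BPP}}
\newcommand{\PSPACE}{\mathsf{PSPACE}}

\title{A Short Proof of the Hardness of\\ I.I.D.\ Online Stochastic Matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

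\begin{document}
\maketitle

\begin{abstract}
In known i.i.d.\ matching, requests are sampled from a given distribution, and
each must be assigned to a free offline neighbor or discarded before the next
one is seen. \citet{TY26} recently proved that the value of the best online
policy is $\APX$-hard to approximate, even without weights and with two
neighbors per request.

We give a short proof of their theorem by a different reduction. Given a
bounded-degree graph $G$, we join a new vertex to every vertex of $G$ by many
paths of length two, and let the requests be uniformly random edges of the
resulting graph. A one-step recursion shows that the online optimum exceeds an
explicit baseline by an amount that determines the independence number of $G$
up to an absolute constant factor. The proof needs no Poisson model, no blow-up
and no concentration argument.
\end{abstract}

\section{Introduction}\label{sec:intro}

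In online bipartite matching~\citep{KVV90}, one side of a graph is known from
the start. The other side is revealed one request at a time, and every matching
decision is final. The \emph{known i.i.d.}\ model of \citet{FMMM09} assumes
that the requests are independent samples from a distribution given in the
input.

Once the distribution is known, there is a best online policy, and its expected
matching size is called the \emph{online optimum}. Dynamic programming over the
sets of free offline vertices finds this number in exponential time. The
question is how well it can be estimated in polynomial time.

When the requests have different distributions and come in a prescribed order,
some constant-factor estimate is already $\PSPACE$-hard to
obtain~\citep{PPSW21,BDPSW25}. Those reductions use the order to make a policy
commit to choices that later requests check. An i.i.d.\ instance has no such
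control over time, and its hardness was established only recently by
\citet{TY26}. They reduce from maximum cut in cubic graphs~\citep{AK00}. Their
analysis passes to Poisson arrivals, deletes interfering requests, integrates a
time-dependent gain over the states of each edge, and blows up the graph so
that adaptive policies cannot do much better than a fixed cut. We know of no
other proof. Appendix~\ref{sec:related} discusses further related work.

\subsection{Our results}

We reprove the main theorem of \citet{TY26} in full, without using any of their
lemmas.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Unless $\mathsf P=\NP$, the online optimum of known i.i.d.\ matching has no
polynomial-time approximation scheme. This holds for unweighted instances with
two neighbors per type and a uniform distribution over the types.
\end{theorem}

The only outside result we use is that bounded-degree independent set is hard
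to approximate within every constant factor~\citep{AFWZ95}. This is a larger
gap than the one \citet{TY26} start from, but it is a standard fact about
graphs that involves no arrivals or policies. We do not optimize constants, and
we do not revisit their separate result on the prophet secretary problem.

\subsection{Technical overview}

\paragraph{Counting dead types.}
A type with two neighbors is an edge between offline vertices. Call it
\emph{dead} once both endpoints are matched. Under the uniform distribution, a
greedy policy loses the next request with probability proportional to the
number of dead types. A good policy therefore tries to keep few edges inside
the set $S$ of matched vertices. The classical deletion
argument~\citep[Chapter~3]{AS16} limits how well this can be done: in a graph
with independence number $\alpha$, every set $S$ spans at least $|S|-\alpha$
edges. This holds for all sets, so it bounds all policies, however adaptive.

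\paragraph{Using an independent set.}
We attach many \emph{spare} vertices to each vertex $v$ of $G$, so that a
request joining $v$ to a spare can be sent to either one. Using a spare always
kills a type. Using vertices of an independent set kills no edge of $G$. With
enough spares, a policy can match a constant fraction of a maximum independent
set while almost never matching any other vertex of $G$.

The resulting upper and lower bounds differ by an absolute constant factor. For
maximum cut such a loss would be fatal, which is why \citet{TY26} need a nearly
exact value. For independent set it does no harm, and first and second moments
are enough.

We keep two ideas from \citet{TY26}: the edges of the input graph become rare
types that test the choices of a policy, and the optimum is split into a
baseline and a graph-dependent bonus. Edge types that are lost when both
endpoints are unavailable also appear in the vertex cover reduction of
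\citet{YV26}, for a queueing model with abandonment.

\section{Model}\label{sec:model}

An unweighted known i.i.d.\ instance $I$ consists of a finite set of offline
vertices, a finite set of types with a probability distribution on it, and a
horizon $T$. Each type has a set of offline neighbors. In each of $T$ steps, a
request arrives whose type is a fresh sample from the distribution. A policy
sees the type and either matches the request to a neighbor that is still free
or rejects it. The policy may use the entire past and its own random bits. We
write $M_\pi$ for the number of requests that a policy $\pi$ matches.

\begin{definition}[Online optimum]
We set $\OPT(I)=\sup_\pi\E[M_\pi]$, with $\pi$ ranging over all policies,
efficient or not. A \emph{$(1\pm\varepsilon)$-approximation} is a number
$\bar V$ such that $|\bar V-\OPT(I)|\le\varepsilon\,\OPT(I)$.
\end{definition}

\section{$\APX$-Hardness of i.i.d.\ Matching}\label{sec:matching}

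The goal of this section is the following theorem. All proofs are given in
Appendix~\ref{app:proofs}.

\begin{theorem}\label{thm:main}
For some absolute constant $\varepsilon_0>0$, it is $\NP$-hard to compute a
$(1\pm\varepsilon_0)$-approximation of $\OPT(I)$ for unweighted known i.i.d.\
instances $I$ in which each type has exactly two neighbors. The distribution
over the types may be taken to be uniform.
\end{theorem}

Let $\alpha(G)$ denote the largest size of an independent set in a simple graph
$G$.

\begin{proposition}[\citealp{AFWZ95}]\label{prop:is}
For every constant $K\ge1$ there is an integer $\Delta\ge1$ such that, given a
graph $G$ of maximum degree at most $\Delta$, it is $\NP$-hard to compute a
number in $[\alpha(G)/K,\ \alpha(G)]$.
\end{proposition}

Appendix~\ref{app:is} recalls how this follows from standard PCP results.

\subsection{From independent set to online matching}\label{sec:construction}

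Let $G=(V,E)$ have $n$ vertices and maximum degree at most $\Delta$. Write
$\alpha=\alpha(G)$ and $L=4\cdot10^6\Delta^5$. The instance $I(G)$ is defined
as follows (Figure~\ref{fig:instance}).
\begin{itemize}[leftmargin=*,itemsep=1pt]
\item \textit{Offline vertices}: the vertices of $G$, one \emph{hub} $z$, and
$L$ private \emph{spares} for every $v\in V$.
\item \textit{Types}: the edges of $G$, and the two edges $\{v,s\}$ and
$\{s,z\}$ for every $v\in V$ and every spare $s$ of $v$. The neighbors of a
type are its two endpoints.
\item \textit{Arrivals}: $T=\lfloor n/10\rfloor$ requests, each uniform over
the $N=|E|+2Ln$ types.
\end{itemize}
Since $|E|\le\Delta n\le Ln$ and $\alpha\ge n/(\Delta+1)$, we have
\begin{equation}\label{eq:sizes}
 2Ln\le N\le3Ln\qquad\text{and}\qquad n\le2\Delta\alpha.
\end{equation}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small,
  big/.style={circle,draw,minimum size=6mm,inner sep=0pt},
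  dot/.style={circle,fill=black!70,minimum size=5pt,inner sep=0pt}]
  \node[big] (u) at (-1.5,2) {$u$};
  \node[big] (v) at (1.5,2) {$v$};
  \node[big] (z) at (0,0) {$z$};
  \draw[very thick] (u)--(v);
  \foreach \i/\x in {1/0.7,2/1.5,3/2.3} {
    \node[dot] (a\i) at (-\x,1) {};
    \node[dot] (b\i) at (\x,1) {};
    \draw (u)--(a\i)--(z);
    \draw (v)--(b\i)--(z);
  }
  \node[anchor=west] at (3,2) {vertices of $G$};
  \node[anchor=west] at (3,1) {spares};
  \node[anchor=west] at (3,0) {hub};
\end{tikzpicture}
\caption{An edge $\{u,v\}$ of $G$ with its spares, drawn for $L=3$. Points are
offline vertices and lines are types.}
\label{fig:instance}
\end{figure}

Fix a maximum independent set $J$ of $G$. The policy $\pi_J$ never uses the
hub. It ranks the other offline vertices in a fixed order, with $J$ first, the
spares next, and $V\setminus J$ last. It matches each request to its first free
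neighbor in this order, and rejects the request if there is none.

\subsection{Estimating via dead types}\label{sec:dead}

For a policy $\pi$, let $S_k$ be the set of offline vertices other than $z$
that are matched after $k$ requests. The hub can be matched only once, so
\begin{equation}\label{eq:hub}
 |S_T|\le M_\pi\le|S_T|+1.
\end{equation}
Given a set $S$ of offline vertices with $z\notin S$, call a type \emph{dead}
if both of its endpoints lie in $S\cup\{z\}$. The \emph{surplus} of $S$ is
\[
 f(S)=|S|-(\text{number of dead types}).
\]
The value of a policy is governed by the surpluses it maintains. Put
\[
 w_k=(1-1/N)^{T-1-k}\qquad\text{and}\qquad\beta=\sum_{k=0}^{T-1}w_k.
\]
The baseline $\beta$ depends only on $N$ and $T$.

\begin{lemma}[Baseline and bonus]\label{lem:value}
Every policy satisfies
\[
 \E|S_T|\le\beta+\frac1N\sum_{k=0}^{T-1}w_k\,\E[f(S_k)],
\]
and $\pi_J$ satisfies this with equality.
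\end{lemma}

Let $c_v(S)$ be the number of spares of $v$ that lie in $S$. Each spare $s\in S$
adds one to $|S|$ and kills the type $\{s,z\}$, so these two contributions to
$f(S)$ cancel. The other dead types are the pairs $\{v,s\}$ inside $S$ and the
edges of $G$ inside $S$. Thus
\begin{equation}\label{eq:surplus}
 f(S)=\sum_{v\in S\cap V}\bigl(1-c_v(S)\bigr)-\bigl|E(G[S\cap V])\bigr|.
\end{equation}

\begin{lemma}[No set has a large surplus]\label{lem:upper}
For every set $S$ of offline vertices with $z\notin S$, we have
$f(S)\le\alpha$.
\end{lemma}

\subsection{The surplus of the induced policy}\label{sec:policy}

Under $\pi_J$, a vertex of $J$ is matched by the first request that contains
it. The horizon is short enough that its spares are then likely to stay free. A
vertex outside $J$ is matched only if an edge of $G$ at that vertex arrives or
one of its spares is requested twice. Both events are rare when $L$ is large.

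\begin{lemma}[The surplus of $\pi_J$]\label{lem:lower}
For $0\le k<T$, the policy $\pi_J$ satisfies
\[
 \E[f(S_k)]\ge\alpha\Bigl(\frac{k}{10n}-\frac1{1000}\Bigr).
\]
\end{lemma}

\paragraph{The reduction.}
The three lemmas locate the online optimum as follows.

\begin{corollary}\label{cor:sandwich}
If $n\ge220$, then
\[
 \beta+\frac TN\cdot\frac{\alpha}{1000}\ \le\ \OPT(I(G))\ \le\
 \beta+\frac TN\cdot\alpha+1.
\]
\end{corollary}

The factor $1000$ does not depend on $\Delta$. For fixed $\Delta$, the ratio
$\alpha/N$ is bounded away from zero by \eqref{eq:sizes}, while
$\OPT(I(G))\le T$. A sufficiently accurate estimate of the online optimum
therefore gives $\alpha$ within an absolute constant factor, and
Proposition~\ref{prop:is} yields Theorem~\ref{thm:main}.

\section*{AI Usage Disclosure}
The proof and the text of this paper were produced by an AI model.

\appendix

\section{Related work}\label{sec:related}

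\paragraph{The offline benchmark.}
Starting with \citet{FMMM09}, known i.i.d.\ matching has mostly been studied
through its competitive ratio against the best matching in hindsight. For
unweighted instances, \citet{DFM26} showed that the optimal ratio is
asymptotically $1-e/e^e$. That result concerns what a policy can know, whereas
Theorem~\ref{thm:main} concerns what can be computed.

\paragraph{Hardness of the online benchmark.}
The fixed-order hardness theorem is due to \citet{PPSW21}, and
\citet{BDPSW25} removed the weights. Theorem~\ref{thm:main}, apart from the
uniformity of the distribution, is due to \citet{TY26}. They also prove that
finding an optimal prophet secretary policy is $\#\mathsf P$-hard. \citet{YV26}
show that the long-run throughput of a matching system with impatient agents is
$\NP$-hard to approximate. In their reduction the available suppliers should
form a vertex cover, much as our free vertices of $G$ should. Their suppliers
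arrive and abandon over an infinite horizon, so the model and the analysis
differ from ours.

\section{Proofs for Section~\ref{sec:matching}}\label{app:proofs}

\subsection{Proof of Lemma~\ref{lem:value}}

Condition on everything that happens in the first $k$ steps. The next type is
uniform, so it is dead for $S_k$ with probability $(|S_k|-f(S_k))/N$. If it is
dead, then $S_{k+1}=S_k$. Otherwise $|S_{k+1}|\le|S_k|+1$, with equality for
$\pi_J$. Hence
\[
 \E|S_{k+1}|\le\Bigl(1-\frac1N\Bigr)\E|S_k|+1+\frac1N\,\E[f(S_k)],
\]
again with equality for $\pi_J$. Unrolling this from $S_0=\varnothing$ proves
the lemma.\qed

\subsection{Proof of Lemma~\ref{lem:upper}}

Delete from $S\cap V$ one endpoint of each edge of $G[S\cap V]$. What remains
is independent, so $|S\cap V|-|E(G[S\cap V])|\le\alpha$. By
\eqref{eq:surplus}, the left side is at least $f(S)$.\qed

\subsection{Proof of Lemma~\ref{lem:lower}}

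Write $S=S_k$, $c_v=c_v(S)$ and $t=k/n\le1/10$. For $v\in V$, let $X_v$ count
the requests among the first $k$ that contain $v$ or a spare of $v$. At most
$2L+\Delta\le3L$ types do so. By \eqref{eq:sizes}, $X_v$ is binomial with $k$
trials and success probability at most $3/(2n)$. Therefore
\begin{equation}\label{eq:moments}
 \E[X_v(X_v-1)]\le\frac{9t^2}{4}
 \qquad\text{and}\qquad
 \E[X_v^2]\le\frac{9t^2}4+\frac{3t}2\le1.
\end{equation}
Distinct vertices are matched to distinct requests, so $v\in S$ implies
$1+c_v\le X_v$.

Every edge of $G$ has an endpoint outside $J$. We charge each edge of
$G[S\cap V]$ to such an endpoint in \eqref{eq:surplus}. A vertex
$v\in(S\cap V)\setminus J$ then contributes at least
$1-c_v-\Delta\ge-\Delta(1+c_v)\ge-\Delta X_v$. This gives
\begin{equation}\label{eq:split}
 f(S)\ge\sum_{v\in J}\ind{v\in S}\,(1-c_v)
 -\Delta\sum_{v\in V\setminus J}\ind{v\in S}\,X_v.
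\end{equation}

\emph{Vertices in $J$.} Let $Y_v\le X_v$ count the requests among the first $k$
that contain $v$ itself. Then $\E[Y_v]\ge kL/N\ge t/3$. As $J$ is independent,
$v$ is the preferred endpoint of every type that contains it, so $Y_v\ge1$
implies $v\in S$. We claim that
\[
 \ind{v\in S}\,(1-c_v)\ge Y_v-X_v(X_v-1).
\]
If $X_v\le1$, the left side equals $\ind{v\in S}$, which is at least $Y_v$. If
$X_v\ge2$, the left side is at least
$2-X_v\ge X_v(2-X_v)=X_v-X_v(X_v-1)$. This proves the claim. By
\eqref{eq:moments} and $t\le1/10$,
\[
 \E\bigl[\ind{v\in S}\,(1-c_v)\bigr]\ge\frac t3-\frac{9t^2}4\ge\frac t{10}.
\]

\emph{Vertices outside $J$.} The policy sends a request $\{v,s\}$ to $v$ only
if the spare $s$ is already matched. So $v\in S$ implies that one of the first
$k$ requests is an edge of $G$ at $v$, or that two of them contain the same
spare of $v$. Each spare lies in two types, and $k/N\le1/(20L)$. By a union
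bound,
\[
 \Prb(v\in S)\le\frac{k\Delta}N+L\binom k2\Bigl(\frac2N\Bigr)^2
 \le\frac{\Delta}{20L}+\frac1{200L}\le\frac\Delta L.
\]
The Cauchy--Schwarz inequality and \eqref{eq:moments} now give
$\E[\ind{v\in S}X_v]\le\sqrt{\Delta/L}=1/(2000\Delta^2)$.

Taking expectations in \eqref{eq:split} and using $n\le2\Delta\alpha$, we
conclude that
\[
 \E[f(S)]\ge\frac{\alpha t}{10}-\frac n{2000\Delta}
 \ge\frac{\alpha t}{10}-\frac\alpha{1000}.\tag*{\qedsymbol}
\]

\subsection{Proof of Corollary~\ref{cor:sandwich}}

For $0\le k<T$, we have $1\ge w_k\ge1-T/N\ge1/2$. The upper bound follows from
\eqref{eq:hub} and Lemmas~\ref{lem:value} and~\ref{lem:upper}. For the lower
bound, $n\ge220$ gives $T-1\ge n/10-2\ge n/11$. By Lemma~\ref{lem:lower}, the
policy $\pi_J$ satisfies
\[
 \sum_{k=0}^{T-1}w_k\,\E[f(S_k)]
 \ge\alpha\Bigl(\frac{T(T-1)}{40n}-\frac T{1000}\Bigr)
 \ge\alpha T\Bigl(\frac1{440}-\frac1{1000}\Bigr)\ge\frac{\alpha T}{1000}.
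\]
Now apply \eqref{eq:hub} and the equality case of Lemma~\ref{lem:value}.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Take $\Delta$ from Proposition~\ref{prop:is} with $K=4000$, and set
$\varepsilon_0=1/(12000L\Delta)$. Let $G$ have maximum degree at most $\Delta$.
If $n<132L\Delta$, compute $\alpha$ by exhaustive search. Otherwise build
$I(G)$, which is an instance of the required form and has polynomial size.
Given a $(1\pm\varepsilon_0)$-approximation $\bar V$ of its online optimum,
compute
\[
 A=\frac NT(\bar V-\beta).
\]
This takes polynomial time, since $\beta=N(1-(1-1/N)^T)$ is a rational number
with $O(T\log N)$ bits.

As $\OPT(I(G))\le T$, the error of $\bar V$ is at most $\varepsilon_0T$.
Corollary~\ref{cor:sandwich} then gives
\[
 \frac\alpha{1000}-\varepsilon_0N\le A\le\alpha+\frac NT+\varepsilon_0N.
\]
By \eqref{eq:sizes}, $N\le6L\Delta\alpha$, and we have $T\ge n/11\ge12L\Delta$.
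So $\varepsilon_0N\le\alpha/2000$ and $N/T\le\alpha/2$. It follows that
$A/2\in[\alpha/4000,\ \alpha]$. Computing such a number is $\NP$-hard by the
choice of $\Delta$.\qed

\subsection{A standard derivation of Proposition~\ref{prop:is}}\label{app:is}

This subsection is included only for reference. The PCP
theorem~\citep{ALMSS98} and parallel repetition~\citep{Raz98} give the
following hardness of bounded-degree label cover; see \citet{Fei98}. For every
$\delta>0$ there are constants $q$ and $D$ with this property. Given $m$
constraints, each on two variables over an alphabet of size $q$, with every
variable in at most $D$ constraints, it is $\NP$-hard to distinguish whether
all $m$ can be satisfied at once or at most $\delta m$ can.

Following \citet{FGLSS96}, make a vertex for each constraint and each
satisfying assignment to its two variables. Join two vertices if they give
different values to a common variable. The degree is at most $\Delta=2Dq^2$,
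and the independence number equals the largest number of constraints that can
be satisfied at once. With $\delta=1/(2K)$, any number in $[\alpha/K,\alpha]$
separates the two cases.

\end{document}
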